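# A Morley theorem for Borel structures

Claude

*Autonomous unpublished manuscript*

## Annotated Content

§0 Introduction

§1 Closed sets of reals

[We collect the consequences of large cardinals that are used.]

§2 Filling a boundary

[Coherent isomorphisms that can be moved to fresh directions extend to the missing cells.]

§3 Standard cubes

[Categoricity implies that all cubes of elementary submodels look alike once Cohen reals are added.]

§4 A perfect set of typical reals

[We show that old reals can replace the Cohen reals at the top of a cube.]

§5 The transfer

[We prove the main theorem.]

§6 Two examples

[Categoricity can hold exactly below $\aleph_\omega$. In $L$, its version for pairs of forcings can hold exactly at limit cardinals.]

## §0 Introduction

Shelah asked in [Sh:771, 0.4] whether structures on Polish spaces have a model theory, and proposed Morley's theorem as the test. A Borel structure $\mathfrak A$ is a single object, so categoricity has to compare its interpretations in different universes. He offered two ways to do this.

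The first compares $V^{\mathbb P_1}$ with $V^{\mathbb P_2}$, where $\mathbb P_1\lessdot\mathbb P_2$ both force $2^{\aleph_0}=\lambda$. We call this the *pair version*. The second [Sh:771, 0.12] compares models $L[A,r]$, for a fixed real $r$, inside every c.c.c. extension. He notes that this family of models may be varied.

For the pair version he conjectured [Sh:849, 0.6] that categoricity in one $\lambda\ge\aleph_\omega$ passes to all cardinals of uncountable cofinality above $\aleph_\omega$, or at least from $\aleph_{\omega_1}$ on. The groups of [Sh:771, §5] show that categoricity can stop at any $\aleph_n$, and [Sh:849] develops $\aleph_0$-stability and indiscernibles. We know of no earlier transfer theorem.

We follow the second way, replacing closure under relative constructibility by closure under a universally Baire (uB) operation.

**0.1 Definition.** 1) A *uB structure* is a structure $\mathfrak A$ in a countable relational vocabulary, with universe $\mathbb R/E$, such that $E$ and the relations are uB. For $X\subseteq\mathbb R$, the classes meeting $X$ form the substructure $\mathfrak A{\restriction}X$.

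2) An *operator* is a uB function $F:\mathbb R^{<\omega}\to\mathbb R^\omega$. A set $X$ is *$F$-closed* if $F(\bar x)\in X^\omega$ for all $\bar x\in X^{<\omega}$.

3) $\mathfrak A$ is *categorical in $\lambda$* if there is an operator $F$ such that, in every c.c.c. extension, $\mathfrak A{\restriction}X\cong\mathfrak A{\restriction}X'$ for all $F$-closed $X,X'$ of cardinality $\lambda$.

Borel and analytic structures are uB, with functions replaced by their graphs. Under the hypothesis below, so are projective ones. The reals of an intermediate model are $F$-closed, so 0.1(3) implies the pair version for c.c.c. forcing.

**0.2 Theorem.** *Assume there are class many Woodin cardinals and class many strong cardinals. Let $\mathfrak A$ be a uB structure which is categorical in $\mu$.*

*1) $\mathfrak A$ is categorical in every uncountable $\lambda$ with $\lambda^{+\omega}\le\mu$.*

*2) If $\mu$ is at least the first strong cardinal, then $\mathfrak A$ is categorical in every uncountable cardinal, and one operator serves for all of them.*

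Thus $\mathfrak A$ is categorical either everywhere or nowhere above the first strong cardinal. No amalgamation or tameness is assumed, and $\mu$ may be singular.

Two examples mark the limits of the theorem. The first shows that there is no parallel here to the transfer from all the $\aleph_n$ in [Sh:87b].

**0.3 Theorem.** *There is a Borel structure which is categorical in an uncountable $\lambda$ if and only if $\lambda<\aleph_\omega$.*

The second shows that both forms of Shelah's conjecture for the pair version fail in $L$, and that raising the threshold does not help.

**0.4 Theorem.** *There is a Borel structure $\mathfrak B$ such that:*

*(a) if $W_1\subseteq W_2$ are generic extensions whose continua are the same limit cardinal of $W_2$, then $\mathfrak B^{W_1}\cong\mathfrak B^{W_2}$ in $W_2$;*

*(b) if $V=L$ and $\lambda$ is a successor cardinal, then some c.c.c. $\mathbb P_1\lessdot\mathbb P_2$ both force $2^{\aleph_0}=\lambda$ and give non-isomorphic interpretations of $\mathfrak B$.*

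For abstract elementary classes, eventual categoricity was proved from strongly compact cardinals in [ShVa], and the preprint [OA] gives a proof in ZFC. Those results do not apply here. The structures $\mathfrak A{\restriction}X$ forget the operator, so they form a class of reducts, and for such classes eventual categoricity is false in general.

**Ideas of the proof.** As in [Sh:87b], we build an isomorphism from countable cubes. An isomorphism between the boundaries of two cubes need not extend. It does extend if it comes with its action on infinitely many independent Cohen extensions, and this extra information survives limit stages. The extension is a word in copies of the given map. The argument is modelled on Moore's proof that simplicial groups are Kan complexes (see [May]); compare [BHHKK].

The remaining difficulty is to remove the Cohen reals. This is done in §4, where the definability of $\mathfrak A$ is essential.

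**0.5 Question.** Does the upward transfer hold from $\aleph_\omega$? Under large cardinals, does the pair version alone transfer eventually? We settle neither question.

**0.6 Notation.** 1) $\mathbb R=2^\omega$, and $\operatorname{Fin}(S)$ is the set of finite subsets of $S$.

2) $Y$ is a fixed countably infinite set disjoint from $\omega$.

3) $c=(c_j)$ and $d=(d_j)$ are families of Cohen reals, generic for the finite support product over the universe under discussion.

4) Elementary submodels are submodels of $(H(\theta),\in,<^*)$, with $\theta$ large enough, and contain all objects fixed so far.

## §1 Closed sets of reals

In §§1–5 we assume the large cardinals of 0.2.

**1.1 Fact** (Martin, Steel, Woodin; see [La], [St]). Let $A$ be uB.

(a) Every set of reals definable over $(HC,\in,A)$ is uB, has the Baire property, and is countable or has a perfect subset. Such sets are reinterpreted in generic extensions by their definitions. For generic extensions $W\subseteq W'$ we have $(HC,\in,A)^W\prec(HC,\in,A)^{W'}$.

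(b) Let $N$ be a countable elementary submodel containing $A$, and let $G$, in some generic extension, be generic over $N$ for a forcing in $N$. Then $N[G]$ is right about membership of its reals in $A$.

(c) In the game of length $\omega$ on reals with payoff $A$, one of the players has a uB winning strategy.

Clause (c) combines two theorems of Woodin presented in [St]. The derived model at a limit $\delta$ of Woodin cardinals and of $<\delta$-strong cardinals satisfies $\mathsf{AD}_{\mathbb R}$. A statement "there is $B\subseteq\mathbb R$ with $(HC,\in,A,B)\models\varphi$" which holds there has a $<\delta$-homogeneously Suslin witness in $V$. For large $\delta$ such a witness is uB.

We refer to (a) as *absoluteness*. It implies that a uB property of Cohen reals is forced exactly when it holds on a comeager set.

**1.2 Claim.** *1) Every uB relation has a uB uniformization.*

*2) Let $R(x,\sigma)$ be a relation between reals and countable sets of reals, uB in the codes. For each $x$, either $\{\sigma:R(x,\sigma)\}$ or its complement contains all countable closed sets of some operator, hence a club. The set of $x$ for which the first case holds is uB.*

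*Proof.* 1) Use a game of one round.

2) Player I plays $x$, and II chooses $R(x,\cdot)$ or its complement. They then alternately play reals. Player II wins if the set of these later moves lies on the chosen side.

Any countable set closed under the responses of a strategy is an outcome of that strategy, since the opponent can enumerate it. So a winning strategy for I would give two disjoint clubs. Hence II has a uB winning strategy, which gives both assertions. $\square_{1.2}$

**1.3 Hypothesis.** $\mathfrak A$ is categorical in $\mu\ge\aleph_\omega$, as witnessed by $F$. "Closed" means $F$-closed. We identify a closed set $X$ with $\mathfrak A{\restriction}X$.

For a set $I$ of coordinates, let $X[c{\restriction}I]$ consist of all $h(c_{j_1},\dots,c_{j_k})$, where $j_1,\dots,j_k\in I$ and $h$ is a Borel function coded in $X$. Each element thus uses only finitely many Cohen reals.

We may enlarge $F$, that is, shrink the family of closed sets. After $\omega$ enlargements, using 1.2(1) and the Baire property, we may assume:

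- Closed sets are Turing ideals and are closed under the Borel functions which they code.
- If $h$ is Borel and coded in a closed $X$, then $F\circ h$ agrees on a comeager set with a Borel function coded in $X$.

It follows that $X[c{\restriction}I]$ is the least closed set containing $X$ and the $c_j$, $j\in I$. We keep these properties whenever $F$ is enlarged again. Fix a countable closed $X_0\in V$.

## §2 Filling a boundary

**2.1 Definition.** Let $S$ be countable.

1) A *system on $S$* is a family $(A_w)_{w\in\operatorname{Fin}(S)}$ of countable structures with $A_v\subseteq A_w$ for $v\subseteq w$.

2) A family of isomorphisms $h_w:A_w\to A'_w$ is *coherent* if $h_v\subseteq h_w$ for $v\subseteq w$. An *isomorphism of systems* is a coherent family defined for all $w$.

A system is a countable structure with a sort for each $w$ and the inclusion maps between sorts. So the existence of an isomorphism extending a given partial map is absolute.

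**2.2 Lemma.** *Let $g:A\to A'$ be an isomorphism of systems on $S$. Assume:*

*(a) $\mathcal D\subseteq\operatorname{Fin}(S)$ is non-empty and closed under subsets;*

*(b) $S_0\subseteq S$ is infinite, and $w\cup\{y\}\in\mathcal D$ whenever $w\in\mathcal D$ and $y\in S_0$;*

*(c) for each finite $w$ and injection $e:w\to S$ with $e[w]\in\mathcal D$, we have an isomorphism $h^e:A_w\to A'_w$, and $h^{e\restriction v}\subseteq h^e$ for $v\subseteq w$.*

*Then $(h^{\mathrm{id}_w})_{w\in\mathcal D}$ extends to an isomorphism $h:A\to A'$. Each $h_w$ is a composition of $g_w$, maps $h^e$ with $\operatorname{dom}e=w$, and their inverses. The form of this composition depends only on $S,S_0,\mathcal D,w$.*

*Proof.* Let $\Gamma_w$ be the free group whose letters are the injections in (c) with domain $w$. Restriction of letters gives homomorphisms $\Gamma_w\to\Gamma_v$ for $v\subseteq w$. By induction on $|w|$ we choose $a_w\in\Gamma_w$ with $a_w{\restriction}v=a_v$. For $w\in\mathcal D$ take the letter $\mathrm{id}_w$.

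For $w\notin\mathcal D$, start with $a=1$ and treat the points $x\in w$ in turn. Suppose $a{\restriction}(w\setminus\{x'\})=a_{w\setminus\{x'\}}$ for each $x'$ already treated. Put
$$b=\bigl(a{\restriction}(w\setminus\{x\})\bigr)^{-1}a_{w\setminus\{x\}}.$$
Then $b{\restriction}(w\setminus\{x,x'\})=1$ for those $x'$.

Choose $y\in S_0$ outside the ranges of the letters of $b$. Extending letters by $x\mapsto y$ defines a homomorphism $b\mapsto b^+$ on words whose letters avoid $y$. It commutes with deleting $x'$. So $b^+$ restricts to $b$ on $w\setminus\{x\}$, and to $1$ on each earlier $w\setminus\{x'\}$. Replace $a$ by $ab^+$. After the last point let $a_w=a$.

Now evaluate the letter $e$ as the automorphism $g_w^{-1}h^e$ of $A_w$. Evaluation commutes with restriction. Let $h_w$ be $g_w$ composed with the value of $a_w$. $\square_{2.2}$

## §3 Standard cubes

In this section we work in a c.c.c. extension $W$.

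**3.1 Definition.** 1) An *$S$-graded set* is a countable set $J$ with a map $\operatorname{gr}:J\to\operatorname{Fin}(S)$. Put $J_w=\{j:\operatorname{gr}(j)\subseteq w\}$. The default $S$ is $Y$.

2) $J$ is *full* if every grade, including $\emptyset$, is taken infinitely often. Write $J^0\Subset J$ if $J^0\subseteq J$ and both $J^0$ and $J\setminus J^0$ are full.

3) For countable closed $\tau$, let $\tau\langle J\rangle$ be the system $(\tau[c{\restriction}J_w])_w$.

**3.2 Definition.** Let $X$ be closed, and let $\nu\ge|X|$ be an infinite cardinal with $\nu^{+\omega}\le\mu$. A *tower* for $(X,\nu)$ is a sequence $N_0,\dots,N_{n-1},M$ of elementary submodels such that:

(a) each has $X$, $\nu$ and the earlier models as elements;

(b) $\nu>|N_0|>\dots>|N_{n-1}|$ and $|N_i|\subseteq N_i$;

(c) $M$ is countable.

For $s\subseteq n$ let $M_s=M\cap\bigcap_{i\in n\setminus s}N_i$. The *position* of $x\in M$ is $\operatorname{pos}(x)=\{i<n:x\notin N_i\}$.

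Every position $s$ is taken by infinitely many ordinals in $\nu\cap M$.

[Why? Let $E_0=\nu$. Let $E_{i+1}$ be $E_i\setminus N_i$ if $i\in s$, and $E_i\cap N_i$ otherwise. Inductively $E_i\in N_i$ and $|E_i|>|N_i|$, so $|E_{i+1}|\ge|N_i|$. Thus $E_n\in M$ is infinite.]

Let $(X_s)_{s\subseteq n}$ be an increasing family of countable closed sets. The structures $X_s[c{\restriction}I]$ are computed from a countable object. It lists the Borel functions coded in each $X_s$, and records which Cohen conditions force which atomic formulas about their values.

Call any countable object of this shape a *diagram*, provided it is invariant under renaming coordinates and forces equality to be a congruence. The diagrams form a Borel set. A diagram $D$ gives term structures $D_s[c{\restriction}I]$, whether or not it comes from $\mathfrak A$.

We write a name for a map between term structures as a set of triples $(p,t,t')$, meaning that $p$ forces $t\mapsto t'$. Being a name for an isomorphism is then an arithmetical property.

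**3.3 Definition.** A *chart* for $D$ consists of:

- a countable set $I$ with a map $\operatorname{pos}:I\to\mathcal P(n)$, where we put $I_s=\{j:\operatorname{pos}(j)\subseteq s\}$;
- a finitary closure operator $\operatorname{cl}$ on $I$;
- a name $\dot f$ in the forcing adding $(c_j,d_j)_{j\in I}$.

We require:

(a) If $a\subseteq I$ is finite and $I'=\operatorname{cl}(a)\cap I_s$, then the triples of $\dot f$ which use only $I'$ and $D_s$ name an isomorphism $D_s[c{\restriction}I']\to X_0[d{\restriction}I']$.

(b) For finite $a\subseteq I_\emptyset$, each position is taken by infinitely many $j$ with $\operatorname{cl}(\{j\})=\operatorname{cl}(a)$.

A sequence is *free* if no entry lies in the closure of the others. The *tree* of the chart consists of the finite free sequences from $I_\emptyset$.

**3.4 Claim.** *If the tree of a chart has an infinite branch, then there is a full $(n\cup Y)$-graded $J\subseteq I$ such that $\dot f$ restricts to isomorphisms*
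$$D_s[c{\restriction}J_{s\cup u}]\to X_0[d{\restriction}J_{s\cup u}]\qquad(s\subseteq n,\ u\in\operatorname{Fin}(Y)).$$
*Each of them depends only on the coordinates in $J_{s\cup u}$.*

*Proof.* Index the branch as $(x_y)_{y\in Y}$ and let $J$ be its closure. Put
$$\operatorname{gr}(j)=\operatorname{pos}(j)\cup\bigl\{y:j\notin\operatorname{cl}\{x_{y'}:y'\ne y\}\bigr\}.$$
This is finite. Each $J_{n\cup u}$ is an intersection of $\operatorname{cl}$-closed sets. So $J_{s\cup u}$ is a directed union of sets as in 3.3(a).

If $\operatorname{cl}(\{j\})=\operatorname{cl}\{x_y:y\in v\}$, then $\operatorname{gr}(j)\cap Y=v$ by freeness. So $J$ is full by 3.3(b). $\square_{3.4}$

**3.5 Claim.** *If $\beta<\omega_1$ belongs to all the models of a tower for $(X,\nu)$, then the diagram of $(X\cap M_s)_s$ has a chart whose tree is ill-founded or has rank at least $\beta$.*

*Proof.* We first use the usual stepping argument for free sets.

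$(*)$ For all $k<\omega$ and $\beta<\omega_1$, every algebra on $\mu$ with at most $\nu^{+k}$ operations has a countable tree of free sequences of rank at least $\beta$.

[Why? Induct on $\beta$, taking unions at limits. For $\beta+1$, add constants for all ordinals below $\nu^{+k+1}$, and take a tree $T$ of rank at least $\beta$ for the expansion. Choose $\alpha<\nu^{+k+1}$ outside the original closure of the entries of $T$. Prefix $\alpha$ to every sequence in $T$.]

Add Cohen reals $(c_j,d_j)_{j<\mu}$. Both $X[c]$ and $X_0[d]$ are closed and have size $\mu$, so there is a name $\dot f$ for an isomorphism between them. For each term on either side, choose countably many triples of $\dot f$ whose conditions are predense and which determine its image or preimage.

Form an algebra on $\mu$ with $\nu$ operations, so that the coordinates of a term generate all coordinates in its chosen triples. Include operations $p_\alpha$ of every arity, for $\alpha<\nu$, with $(\alpha,\bar\xi)\mapsto p_\alpha(\bar\xi)$ injective. Include also operations recovering $\bar\xi$ from $p_\alpha(\bar\xi)$. Make all choices $<^*$-least, so that they belong to every model of the tower.

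Restrict everything to $I=\mu\cap M$. Clause 3.3(a) holds by elementarity. For $\bar\xi$ from $I_\emptyset$ and $\alpha\in\nu\cap M$, the element $p_\alpha(\bar\xi)$ has the position of $\alpha$ and the closure of $\bar\xi$. This gives 3.3(b). The least tree given by $(*)$ is countable and belongs to every model, so its entries lie in $I_\emptyset$. $\square_{3.5}$

We now use the boundedness theorem: an analytic set of well-founded countable trees has ranks bounded below $\omega_1$ (see [Ke]).

**3.6 Claim.** *In $V$ there is a system $K$ on $Y$ such that:*

*(a) in every generic extension, $X_0\langle J\rangle\cong K$ for every full $J$;*

*(b) for injections $e:w\to Y$, $w\in\operatorname{Fin}(Y)$, there are isomorphisms $\varphi_e:K_w\to K_{e[w]}$ with $\varphi_{e\restriction v}\subseteq\varphi_e$ and $\varphi_{\mathrm{id}}=\mathrm{id}$.*

*Proof.* Apply 3.5 in $V$ with $X=X_0$, $\nu=\aleph_0$ and $n=0$. The charts for this diagram form a Borel set. By boundedness, one of them has an ill-founded tree.

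Identify the set $J$ of 3.4 with $\operatorname{Fin}(Y)\times\omega$. We get coherent isomorphisms
$$f_w(c,d):X_0[c{\restriction}J_w]\to X_0[d{\restriction}J_w]$$
of term structures, depending only on the coordinates in $J_w$. They are defined whenever $(c,d)$ is generic over a fixed countable model containing the chart.

Fix such a pair $(c,d)\in V$, and let $K$ be the system of term structures at $d$. A $V$-generic family may replace $c$, which gives (a). For (b), put $d^e_{v,m}=d_{e[v],m}$ and $\varphi_e=f_w(c,d^e)f_w(c,d)^{-1}$. $\square_{3.6}$

Call a system on a countably infinite $S$ *standard* if it is isomorphic to $K$ along a bijection $S\to Y$. By 3.6(b), the choice of bijection does not matter.

**3.7 The Filling Lemma.** *Let $A,A'$ be standard systems on $S$, and let $t\subseteq S$ be finite. Every coherent family of isomorphisms $h_w:A_w\to A'_w$, given for $w\not\supseteq t$, extends to an isomorphism of systems.*

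*Proof.* We may assume $A=A'=K$ and $t\ne\emptyset$. Apply 2.2 with $\mathcal D=\{w:w\not\supseteq t\}$, $S_0=S\setminus t$ and $h^e=\varphi_e^{-1}h_{e[w]}\varphi_e$. $\square_{3.7}$

**3.8 The Cube Lemma.** *For every tower for $(X,\nu)$ and every full $(n\cup Y)$-graded $J$, it is forced that the system*
$$s\cup u\longmapsto(X\cap M_s)[c{\restriction}J_{s\cup u}]$$
*is standard. In particular, $\tau\langle J\rangle$ is standard for every countable closed $\tau$ and full $J$.*

*Proof.* By Scott's theorem the isomorphism class of $K$ is Borel, and category quantifiers preserve Borel sets [Ke]. So the diagrams for which the corresponding system is not forced to be standard form a Borel set. By 3.4 and 3.6(a), all their charts have well-founded trees.

Let $\beta<\omega_1$ be the least strict bound on the ranks of those trees. It belongs to every model of the tower. By 3.5, our diagram is not in that Borel set. For the last assertion take $X=\tau$ and $n=0$. $\square_{3.8}$

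**3.9 Conclusion.** *Let $\tau$ be countable and closed. If $J^0\subseteq J^1\subseteq J^2$ and $J^1\setminus J^0$ is full, then $\tau\langle J^1\rangle\cong\tau\langle J^2\rangle$ over $\tau\langle J^0\rangle$.*

*Proof.* Enlarge $J^0$ so that $J^0\Subset J^1$. For $i=1,2$, add a new direction $*$ to the grades of the elements of $J^i\setminus J^0$. This gives two standard systems on $Y\cup\{*\}$. Extend the identity by 3.7, with $t=\{*\}$. $\square_{3.9}$

## §4 A perfect set of typical reals

Claims 4.1, 4.3 and 4.4 are proved in $V$. By absoluteness they hold in all generic extensions.

**4.1 Claim.** *After enlarging $F$, the following holds. If $\tau\subseteq\tau'$ are countable closed sets and $J^0\Subset J$, it is forced that $\tau\langle J\rangle\cong\tau'\langle J\rangle$ over $\tau\langle J^0\rangle$.*

*Proof.* Write $R(\tau,\tau')$ for the conclusion. By 1.2, the family
$$\mathcal G=\{\tau:R(\tau,\tau')\text{ for club many }\tau'\}$$
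is uB.

Suppose $\mathcal G$ contains no club. Then its complement does, and for $\tau\notin\mathcal G$ the relation $R(\tau,\tau')$ fails on a club. Let $\tau_\alpha$, $\alpha<\omega_1$, be the sets of reals of a continuous $\in$-chain of countable elementary submodels. Then $R(\tau_\alpha,\tau_\beta)$ fails for all $\alpha<\beta$.

Take a tower $N_0,M$ for $(\bigcup_\alpha\tau_\alpha,\aleph_1)$ containing this sequence. Its traces are some $\tau_\alpha\subseteq\tau_\beta$ with $\alpha<\beta$. By 3.8, the pairs
$$(\tau_\alpha\langle J^0\rangle,\tau_\beta\langle J\rangle)\quad\text{and}\quad(\tau_\alpha\langle J^0\rangle,\tau_\alpha\langle J\rangle)$$
are standard systems with one extra direction. So 3.7 gives $R(\tau_\alpha,\tau_\beta)$, a contradiction.

By 1.2 we can enlarge $F$ so that all countable closed sets lie in $\mathcal G$. Given $\tau\subseteq\tau'$, choose $\tau''$ with $R(\tau,\tau'')$ and $R(\tau',\tau'')$, and compose the isomorphisms. $\square_{4.1}$

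Fix $J^0\Subset J$ and countable closed $\sigma\subseteq\tau$. Two elements of $\tau\langle J\rangle$ are *conjugate over $\sigma$* if an automorphism fixing $\sigma\langle J^0\rangle$ pointwise sends one to the other. This does not depend on $\tau$: apply 4.1 after adding to $J^0$ the finitely many coordinates of the two elements.

**4.2 Definition.** Consider a term
$$t(x)=h(x,\bar c),\qquad \bar c=(c_{j_1},\dots,c_{j_k}),$$
with $h$ Borel and $j_1,\dots,j_k\in J^0$. We assign it a sort $u$ containing the grades of the $j_i$. Below, $\sigma$ ranges over countable closed sets containing a fixed code for $h$.

1) A *box* is a pair $(U,q)$ of non-empty basic open subsets of $\mathbb R$ and $\mathbb R^k$.

2) Fix a box and some $j\in J\setminus J^0$ of grade $\emptyset$. A real $p\in U$ is *typical over $\sigma$* if the condition "$c_j\in U$ and $\bar c\in q$" forces that $t(p)$ and $t(c_j)$ are conjugate over $\sigma$.

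3) The box is *stable* if, for every $\sigma$, the reals typical over $\sigma$ are comeager in $U$.

Typicality is a uB relation. It is unaffected by renaming coordinates, and it is preserved when $\sigma$ decreases.

**4.3 Claim.** *For every term, every box contains a stable box.*

*Proof.* There are countably many boxes, so a single $\sigma$ witnesses all failures of stability.

Given $(U_0,q_0)$, add Cohen reals $p_\xi\in U_0$ for $\xi<\omega_1$, and add $c$ with $\bar c\in q_0$. By 4.1 there are isomorphisms $\sigma[p_\xi]\langle J\rangle\to\sigma\langle J\rangle$ over $\sigma\langle J^0\rangle$. The target is countable, so two elements $t(p_\xi),t(p_\eta)$ with $\xi\ne\eta$ have the same image. By 4.1 again, they are conjugate over $\sigma$.

Some condition forces this. Finite changes in the coordinates other than $p_\xi,p_\eta,\bar c$ do not affect the statement. So there are $U,U'\subseteq U_0$ and $q\subseteq q_0$ such that $t(p),t(p')$ are conjugate for all generic $(p,p',c)$ with $p\in U$, $p'\in U'$ and $\bar c\in q$.

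Comparing two generic points of $U$ with a third from $U'$, we may take $U'=U$. Now regard $p'$ as an additional coordinate of grade $\emptyset$. We see that a generic $p\in U$ is typical over $\sigma$. By the choice of $\sigma$, the box $(U,q)$ is stable. $\square_{4.3}$

**4.4 Claim.** *If $(U,q)$ is stable, there is a perfect $P\subseteq U$ such that, for every $\sigma$, all but countably many points of $P$ are typical over $\sigma$.*

*Proof.* Suppose not. Then every perfect subset of $U$ has a perfect subset whose points are atypical over a single $\sigma$.

This remains true after forcing with $\mathbb Q=\operatorname{Col}(\omega,2^{\aleph_0})$. In that extension, Mycielski's theorem gives a perfect subset of $U$ whose tuples of distinct points are Cohen over $V$. So there are names $\dot P,\dot\sigma$ for such a perfect set, consisting of points atypical over $\dot\sigma$.

Fix a countable elementary submodel $N$ containing these names. By 1.1(b), for every $N$-generic $G$ the set $P_G\subseteq U$ is perfect, its points are atypical over $\sigma_G$, and its tuples of distinct points are Cohen over $N$.

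*Stage A: tuples that can lie in $\dot P$.* For $r\in\mathbb Q\cap N$, let $C_r^l$ be the set of $\bar x\in\mathbb R^l$ having no basic neighbourhood which $r$ forces to miss $\dot P^{\,l}$. This is a closed set coded in $N$. We omit $l$ when it is clear. A tuple in $C_r$ which is Cohen over $N$ lies in its interior.

$(*)_1$ Suppose a product $O_1\times\dots\times O_l$ of basic open sets meets $C_r$, and $D\in N$ is dense in $\mathbb Q$. Take any finite product of sets from $O_1,\dots,O_l,U$, allowing repetitions. It meets $\operatorname{int}C_{r'}$ for some $r'\le r$ in $D\cap N$.

[Why? Take an $N$-generic $G\ni r$ such that $P_G$ meets each $O_i$, and take $r'\in G\cap D$ below $r$. Choose distinct points of $P_G$ in the factors. This tuple is in $C_{r'}$ and is Cohen over $N$.]

*Stage B: a c.c.c. forcing.* We build a finite support iteration of length $\omega_2$, with intermediate models $W_\alpha$. At every stage $\alpha$ we add a Cohen real $z_\alpha\in U$.

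At a stage $\delta$ of cofinality $\omega_1$, we also choose a cofinal $A\subseteq\delta$ of order type $\omega_1$ and force with the following poset $\mathbb S_\delta$. A condition is a pair $(r,a)$, where $r\in\mathbb Q\cap N$ and $a$ is a finite subset of $\{z_\alpha:\alpha\in A\}$ which, as a tuple, lies in $C_r$. Extension strengthens $r$ and enlarges $a$.

Every real of $W_\delta$ lies in an earlier $W_\alpha$. Tuples of distinct $z_\beta$ with $\beta\ge\alpha$ are Cohen over $W_\alpha$. Hence every tail of $(z_\alpha)_{\alpha\in A}$ is dense in $U$, and every uncountable family of pairwise disjoint $l$-tuples of distinct such reals is somewhere dense.

$(*)_2$ $\mathbb S_\delta$ is c.c.c.

[Why? Thin an uncountable family of conditions to $(r,a\cup b_i)$, where the $b_i$ have the same size and are disjoint from each other and from $a$. The $b_i$ are dense in some basic open $O$, so $\{a\}\times O\subseteq C_r$. As $a$ is Cohen over $N$, there is a basic $O'\ni a$ with $O'\times O\subseteq C_r$.

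Consider the set of $\bar x$ such that $(\bar x,\bar y,\bar y')\in\operatorname{int}C_r$ for some $\bar y,\bar y'\in O$. It is open and coded in $N$. By $(*)_1$ it is dense in $O'$, so it contains $a$. Choose distinct $b_i,b_{i'}$ near the corresponding $\bar y,\bar y'$. Then $(r,a\cup b_i\cup b_{i'})$ is a condition.]

$(*)_3$ $\mathbb S_\delta$ adds an $N$-generic $G$ such that $z_\alpha\in P_G$ for unboundedly many $\alpha<\delta$.

[Why? Let $(r,a)$ be a condition. By $(*)_1$, the union of the sets $\operatorname{int}C_{r'}$, for $r'\le r$ in a dense $D\in N$, is dense in $\operatorname{int}C_r$. It is coded in $N$, so it contains $a$. Thus the first coordinates give an $N$-generic filter.

In the same way, $(a,y)\in\operatorname{int}C_r$ for some $y\in U$. So we can add $z_\alpha$ to $a$ for arbitrarily large $\alpha\in A$. Finally, $G$ decides each level of the tree of $\dot P$, and so every real occurring in a second coordinate lies in $P_G$.]

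Write $P_\delta,\sigma_\delta$ for the resulting pair.

*Stage C: the contradiction.* In the final model let $X$ be the closure of the code for $h$, the reals $z_\alpha$ and the sets $\sigma_\delta$. Take a tower $N_0,N_1,M$ for $(X,\aleph_2)$ containing the construction, such that $\delta=N_0\cap\omega_2$ has cofinality $\omega_1$. Here $N_1$ is countable. Put $\sigma=X\cap N_0\cap N_1$.

Countably many generators with indices below $\delta$ suffice to generate $\sigma$. By the c.c.c., $\sigma$ is contained in a countable closed set of some $W_\alpha$ with $\alpha<\delta$. By stability, every $z_\beta$ with $\beta\ge\alpha$ is typical over $\sigma$. So by $(*)_3$ and elementarity there is
$$z\in P_\delta\cap X\cap N_0\cap M$$
which is typical over $\sigma$.

Consider the standard system which 3.8 assigns to this tower. Take $\bar c$ from the coordinates whose grades lie in $Y$, and take $j$ of grade $\{1\}$. Force with $\bar c\in q$ and $c_j\in U$.

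Typicality gives an automorphism of the face over $X\cap N_0\cap M$ which fixes the face over $\sigma$ and sends $t(z)$ to $t(c_j)$. Together with the identity on the face over $X\cap N_1$, it is a coherent family on the boundary. By 3.7 it extends to the whole system.

Hence $z$ is typical over $X\cap N_1$. But $\delta\in N_1$, so $\sigma_\delta\subseteq X\cap N_1$. This contradicts $z\in P_\delta$. $\square_{4.4}$

We enlarge $F$ for the last time, using 1.2(1). From now on, a closed set containing a code for $h$ also contains a tree for a set $P$ as in 4.4, for every term built from $h$ and every stable box.

**4.5 The Absorption Lemma.** *In a c.c.c. extension $W$, assume:*

*(a) $B\subseteq X$ are closed and $|B|<|X|$;*

*(b) $M$ is a countable elementary submodel containing $B$ and $X$;*

*(c) $J$ is a graded set and $J^+=\{j\in J:\operatorname{gr}(j)\ne\emptyset\}$;*

*(d) $J^0\subseteq J^+$, and $J\setminus J^0$ is full.*

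*Let $\tau=X\cap M$. Then it is forced that $\tau\langle J^+\rangle\cong\tau\langle J\rangle$ over $(B\cap M)\langle J^0\rangle$.*

*Proof.* Call $(B\cap M)\langle J^0\rangle$ the base. It suffices to prove:

$(*)$ For every finite $\bar a$ in $\tau\langle J^+\rangle$ and every $b$ in $\tau\langle J\rangle$, some automorphism of $\tau\langle J\rangle$ fixes the base and $\bar a$, and sends $b$ into $\tau\langle J^+\rangle$.

Indeed, consider the finite partial maps from $\tau\langle J^+\rangle$ to $\tau\langle J\rangle$ which extend to automorphisms over the base. By $(*)$ they form a back-and-forth family.

Join the coordinates of grade $\emptyset$ occurring in $b$ into one, and write $b=t(c_j)=h(c_j,\bar c)$. Enlarge $B$, inside $M$, to contain codes for $h$ and for the functions occurring in $\bar a$. Enlarge $J^0$ so that $J^0\Subset J$, it contains the coordinates of $\bar a$ and $\bar c$, and $j\notin J^0$.

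By 4.3 and genericity, there is a stable box with $c_j\in U$ and $\bar c\in q$. Let $P$ be its perfect set, coded in $\tau$. Since $X$ is a Turing ideal, $|P\cap X|=|X|$.

After forcing with $\operatorname{Col}(\omega,B)$, only countably many points of $P$ are atypical over $B$. By homogeneity, those lying in $W$ form a set in $W$, of size at most $|B|$. So some $p\in P\cap X$ is forced to be typical over $B$, and we can choose $p\in M$.

Take an $M$-generic filter for the collapse. By 1.1(b), $p$ is typical over $B\cap M$. Thus $b$ is conjugate over $B\cap M$ to $t(p)\in\tau\langle J^+\rangle$, which proves $(*)$. $\square_{4.5}$

## §5 The transfer

Work in a c.c.c. extension $W$. Let $X,X'$ be closed sets of the same uncountable size $\lambda$, where $\lambda^{+\omega}\le\mu$.

Let $Z=\{z_0,z_1,\dots\}$ be a set of new directions, and put $Z_k=\{z_l:l\ge k\}$. Add Cohen reals $c_{v,\xi}$ for $\emptyset\ne v\in\operatorname{Fin}(Y\cup Z)$ and $\xi<\lambda$. For $w\subseteq Y\cup Z$ put
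$$W_w=W[c_{v,\xi}:v\subseteq w,\ \xi<\lambda],\qquad X(N,w)=(X\cap N)[c_{v,\xi}:v\subseteq w,\ \xi\in N].$$
Define $X'(N,w)$ in the same way.

**5.1 Definition.** A *local isomorphism on $N$* is a sequence $(\dot h_u)_{u\in\operatorname{Fin}(Y)}\in W$ of names for coherent isomorphisms $X(N,u)\to X'(N,u)$, where $\dot h_u$ uses only coordinates with $v\subseteq u$.

There are no coordinates with $v=\emptyset$. So $h_\emptyset$ is an isomorphism $X\cap N\to X'\cap N$ belonging to $W$.

**5.2 Main Claim.** *Let $N_0,\dots,N_{n-1},M$ be a tower for both $(X,\lambda)$ and $(X',\lambda)$. Suppose we have local isomorphisms on the $M_s$, $s\subsetneq n$, increasing with $s$. Then some local isomorphism on $M$ extends them all.*

*Proof.* Write $h_{s,u}$ for the given maps.

*Stage A: adding the directions $Z$ on the boundary.* For finite $w\subseteq Y\cup Z$, let $\partial_w$ be the many-sorted structure $(X(M_s,w))_{s\subsetneq n}$ with its inclusions. Define $\partial'_w$ from $X'$.

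For an injection $e:w\to Y$, evaluate the names $\dot h_{s,e[w]}$ at the generic family $(e[v],\xi)\mapsto c_{v,\xi}$. This gives an isomorphism $h^e:\partial_w\to\partial'_w$ in $W_w$. Locality gives $h^{e\restriction v}\subseteq h^e$. In particular, the restrictions of one bijection $Y\cup Z\to Y$ give an isomorphism of the systems $\partial$ and $\partial'$.

Apply 2.2 with $\mathcal D=\operatorname{Fin}(Y)$ and $S_0=Y$. We get coherent maps $h_{s,w}$ for all $s\subsetneq n$ and all finite $w\subseteq Y\cup Z$, extending the given family. For each $u\in\operatorname{Fin}(Y)$, the subfamily with $w\subseteq u\cup Z$ belongs to $W_{u\cup Z}$.

*Stage B: filling the top.* By induction on $k=|u|$ we choose, in $W_{u\cup Z}$, isomorphisms
$$h_{n,u\cup z}:X(M,u\cup z)\to X'(M,u\cup z)\qquad(z\in\operatorname{Fin}(Z_{k+1})),$$
coherent with each other and with all earlier maps. The choices are made by names in $W$.

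Let $y=z_k$. Consider the system on $n\cup u\cup Z_{k+1}$ given by
$$s\cup w\longmapsto X(M_s,w\cup\{y\}).$$
Give $(v,\xi)$ the grade $\operatorname{pos}(\xi)\cup(v\setminus\{y\})$. This grading is full, so the system is standard by 3.8. The same holds for $X'$.

The maps $h_{s,w\cup\{y\}}$ are already defined whenever $s\cup w\not\supseteq n\cup u$. By 3.7 they extend to coherent isomorphisms
$$h^*_z:X(M,u\cup z\cup\{y\})\to X'(M,u\cup z\cup\{y\}).$$
It remains to remove $y$.

$(*)$ There are coherent isomorphisms $\rho_z:X(M,u\cup z)\to X(M,u\cup z\cup\{y\})$ which fix $X(M_s,u'\cup z)$ pointwise whenever $u'\subseteq u$ and $(s,u')\ne(n,u)$.

[Why? Put $\tau=X\cap M$. Consider the coordinates with $\xi\in M$, graded by $v\cap Z_{k+1}$. Let $J^1$ consist of those with $v\subseteq u\cup Z_{k+1}$, and $J^2$ of those with $v\subseteq u\cup Z_k$. Let $J^0$ consist of those in $J^1$ with $v\not\supseteq u$ or $\operatorname{pos}(\xi)\ne n$. We need an isomorphism $\tau\langle J^1\rangle\to\tau\langle J^2\rangle$, and the sets to be fixed lie in $\tau\langle J^0\rangle$.

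If $u\ne\emptyset$, then $J^1\setminus J^0$ is full, and 3.9 applies.

If $u=\emptyset$, let $B$ be the closure of $X\cap\bigcup_iN_i$. Then $B\in M$ and $|B|<\lambda$, and the sets to be fixed lie in $(B\cap M)\langle J^0\rangle$. Let $J$ be $J^1$ together with the coordinates $(\{y\},\xi)$. Then $J^+=J^1$, and $J\setminus J^0$ is full. Use 4.5 to pass from $J^1$ to $J$, and 3.9 to pass from $J$ to $J^2$.]

Choose $\rho'_z$ for $X'$ in the same way. By absoluteness all these maps can be found in $W_{u\cup Z}$. The maps $h_{n,u\cup z}=(\rho'_z)^{-1}h^*_z\rho_z$ are as required.

*Stage C: returning to $W$.* Keep only the maps with $z=\emptyset$. They give the desired local isomorphism over the model obtained from $W$ by adding the coordinates with $v\cap Z\ne\emptyset$.

All the names involved use a countable set of coordinates belonging to $W$. The existence of suitable names on this set is a $\Sigma^1_1$ statement about two diagrams and the given names. So it holds in $W$. $\square_{5.2}$

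**5.3 Fact** (Milovich [Mi, §2], a form of Davies' trees). Let $(M_\alpha)_{\alpha<\lambda}$ be countable elementary submodels with $(M_\beta)_{\beta<\alpha}\in M_\alpha$. The cardinal normal form of $\alpha$ divides it into finitely many consecutive intervals. The models in each interval are directed under inclusion. Their unions $N_0,\dots,N_{n-1}$ have strictly decreasing sizes, and $|N_i|\subseteq N_i$.

Each interval is definable from every later index up to $\alpha$. So $N_0,\dots,N_{n-1},M_\alpha$ is a tower.

*Proof of 0.2.* 1) By recursion on $\alpha<\lambda$, choose $M_\alpha$ as in 5.3, with $X,X',\lambda\in M_0$. Choose also local isomorphisms $h^\alpha$ on $M_\alpha$, such that $h^\alpha$ extends $h^\beta$ whenever $M_\beta\subseteq M_\alpha$.

For a finite set $a$, let $\beta(a)$ be the least $\beta$ with $a\in M_\beta$, if there is one. If $a\in M_\gamma$, then $M_{\beta(a)}\subseteq M_\gamma$, because either $\beta(a)=\gamma$ or $\beta(a)$ is definable in $M_\gamma$.

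At stage $\alpha$, take the tower of 5.3 and let $s\subsetneq n$. The models $M_{\beta(a)}$, for finite $a\subseteq M_s$, have indices below $\alpha$. They are directed, and their union is $M_s$. So the $h^{\beta(a)}$ unite to a local isomorphism on $M_s$, and these increase with $s$. Let $h^\alpha$ be given by 5.2.

If $\beta<\alpha$ and $M_\beta\subseteq M_\alpha$, then $M_\beta\subseteq M_s$ for some $s\subsetneq n$. Also $h^\beta$ is the union of the $h^{\beta(a)}$ for finite $a\subseteq M_\beta$. So $h^\alpha$ extends $h^\beta$.

The whole family $(M_\alpha)_{\alpha<\lambda}$ is directed, by the same lemma of [Mi], and it covers $X$ and $X'$. Hence $\bigcup_\alpha h^\alpha_\emptyset$ is an isomorphism $\mathfrak A{\restriction}X\to\mathfrak A{\restriction}X'$ in $W$. The operator $F$ was fixed independently of $W$ and $\lambda$.

2) Let $\kappa\le\mu$ be strong. Suppose some c.c.c. forcing adds two closed sets of the same uncountable size which carry non-isomorphic structures. This is a $\Sigma_2$ statement about $\mathfrak A$ and $F$. It is witnessed in a rank initial segment containing the forcing and trees which reinterpret $\mathfrak A$ and $F$ after it.

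As $\kappa$ is strong, $V_\kappa\prec_{\Sigma_2}V$. So there is such a forcing in $V_\kappa$. The two sets then have size $\lambda<\kappa$, and $\lambda^{+\omega}<\kappa\le\mu$. This contradicts the proof of part (1). $\square_{0.2}$

## §6 Two examples

No large cardinals are assumed in this section. The first example uses affine fibres, as in [HaSh:323].

**6.1 Fact** (Kuratowski [Ku]). $|X|<\aleph_n$ if and only if $X^{n+1}$ can be partitioned into sets $E_0,\dots,E_n$ such that $E_i$ is finite on every line parallel to the $i$-th axis.

*Proof of 0.3.* For $\varepsilon<2$ and an infinite set $X$, let $B_\varepsilon(X)$ have the following parts:

- the set $X$ and the group $\operatorname{Fin}(X)$ under symmetric difference, with membership;
- for $i\le n<\omega$ and $\bar y\in X^n$, a fibre $T_{n,i,\bar y}$, marked by $(n,i)$ and attached to $\bar y$, which is a copy of $\operatorname{Fin}(X)$ with the translation action;
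- a fibre $T_*$, which is a copy of $\operatorname{Fin}(\omega)$ with all its translations.

Add a predicate $Q(a)$ on $T_*$, saying that $|a|\equiv\varepsilon\pmod 2$. For $\bar x\in X^{n+1}$, let $\bar x^i$ be $\bar x$ with $x_i$ deleted. For $a\in T_*$ and $b_i\in T_{n,i,\bar x^i}$, let $R_n(\bar x,a,b_0,\dots,b_n)$ say:
$$|\{i\le n:x_i\in b_i\}|\text{ is odd}\iff n\in a.$$

A *solution* is a choice of one element from each fibre which satisfies $Q$ and all instances of the $R_n$. The empty sets form a solution of $B_0(X)$. Translation by a solution of $B_1(X)$ is an isomorphism onto $B_0(X)$. So $B_0(X)\cong B_1(X)$ exactly when $B_1(X)$ has a solution.

If $|X|<\aleph_n$, take $a=\{n\}$, the sections of the $E_i$ in the fibres marked $(n,i)$, and empty sets elsewhere. This is a solution. Conversely, a solution has some $n\in a$, and the sets $\{\bar x:x_i\in b_{n,i,\bar x^i}\}$ then cover $X^{n+1}$. Thus
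$$B_0(X)\cong B_1(X)\iff|X|<\aleph_\omega.$$

Let $\mathfrak A$ have a point for each real $x$. For each $k<\omega$, attach to this point a copy of $B_{x(k)}(\mathbb R)$, marked by $k$. With a recursive coding, $\mathfrak A$ is Borel, and its restriction to a Turing ideal $X$ is the same construction over $X$.

If $|X|<\aleph_\omega$, the isomorphism type depends only on $|X|$. Otherwise it determines the set $X$. For every operator and every uncountable $\lambda$, a Cohen extension has distinct closed sets of size $\lambda$. $\square_{0.3}$

The next claim is a coding in the manner of Harrington [Ha]. We prove the form we need.

**6.2 Claim.** *Assume $V=L$. Let $\lambda$ be a successor cardinal, and let $R$ be a set of non-empty tuples from $\lambda$ of bounded length. There is a c.c.c. forcing of size $\lambda$ adding distinct $m_\xi\in\omega^\omega$, $\xi<\lambda$, such that:*

*(a) $\{m_{\bar\xi}:\bar\xi\in R\}$ is $\Pi^1_2$, where $m_{\bar\xi}=(m_{\xi_0},m_{\xi_1},\dots)$;*

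*(b) every real lies in $L[(m_{b(n)})_{n<\omega}]$ for some $b\in\lambda^\omega\cap L$.*

*Proof.* Consider functions from $\bigcup_{k,n}(\omega^n)^k$ to $\omega$. For $\alpha<\omega_1$, let $\Phi_\alpha$ be the $<_L$-least such function which is Cohen over the least $L_\gamma\models\mathrm{ZFC}^-$ containing $(\Phi_\beta)_{\beta<\alpha}$. The set of the $\Phi_\alpha$ is $\Sigma^1_2$. If $N$ is a countable elementary submodel, tuples of distinct $\Phi_\beta$ with $\beta\notin N$ are Cohen over $N$.

Call a tuple $\bar y$ from $\omega^\omega$ *fast* if, for every $\alpha$, we have $y_0(n)\ge\Phi_\alpha(\bar y{\restriction}n)$ for all large $n$. This is a $\Pi^1_2$ property.

A condition consists of a length $\ell$, a finite $a\subseteq\lambda$, stems $s_\xi\in\omega^\ell$ for $\xi\in a$, and a finite $w\subseteq\omega_1$. An extension enlarges these data and must keep the promises
$$s_{\xi_0}(n)\ge\Phi_\alpha(s_{\bar\xi}{\restriction}n)$$
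at every new level $n$, for all $\alpha\in w$ and all $\bar\xi\in R$ from $a$.

Conditions of the same length which agree on their common stems are compatible. So the forcing is c.c.c. The generic reals $m_\xi$ are distinct, and $m_{\bar\xi}$ is fast for $\bar\xi\in R$.

Two conditions whose stems and promises are obeyed by the $m_\xi$ are compatible. So in each maximal antichain the generic member is the only one obeyed. This gives (b).

For (a), suppose $p$ forces that $\bar y$ is fast and differs from all $m_{\bar\xi}$, $\bar\xi\in R$. Take a countable elementary $N$ containing all this, and take $\alpha\in\omega_1\setminus N$. Choose $q=(\ell,a,s,w)\le p$, with $\alpha\in w$, forcing $y_0(n)\ge\Phi_\alpha(\bar y{\restriction}n)$ for all $n\ge\ell$.

By elementarity there is an injection $\iota:a\to\lambda\cap N$ which fixes $a\cap N$ and preserves $R$. Let $q'\in N$ be the copy of $q$ along $\iota$, with $w$ replaced by $w\cap N$. Then $q'\le p$.

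Consider the tuples $(\Psi_\beta)_{\beta\in w\setminus N}$ for which some $r\le q'$ has both of these properties:

- from level $\ell$ on, its stems keep the promises of the $\Psi_\beta$ for the tuples in $R$ from $\iota[a]$;
- for some $n\ge\ell$, it decides $\bar y{\restriction}(n+1)$ and gives $y_0(n)<\Psi_\alpha(\bar y{\restriction}n)$.

These tuples form an open set coded in $N$. It is dense.

[Why? Given finite parts of the $\Psi_\beta$, lengthen $q'$ past their levels while respecting them. Then decide $\bar y{\restriction}(n+1)$ for a later $n$ at which $\bar y{\restriction}n$ differs from the finitely many relevant $s_{\bar\xi}{\restriction}n$. Make $\Psi_\alpha(\bar y{\restriction}n)$ large, and let the other missing values that are needed be $0$.]

So $(\Phi_\beta)_{\beta\in w\setminus N}$ belongs to this set, with a witness $r\in N$. Copying the stems of $r$ back along $\iota$ gives a common extension of $r$ and $q$. This is a contradiction. $\square_{6.2}$

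*Proof of 0.4.* A *cover* is a pair $(S,g)$, where $S\subseteq\mathbb R$ is infinite and $g$ is a partial function on $\mathbb R\times S$, such that for all reals $x,y$,
$$y\in g[\{x\}\times S]\quad\text{or}\quad x\in g[\{y\}\times S].$$

$(*)_1$ If $(S,g)$ is a cover in $W$, then $|\mathbb R^W|\le|S|^+$ in every outer model.

[Why? Otherwise take $A\subseteq\mathbb R^W$ of size $|S|^+$ and a real $y\in W$ outside $g[A\times S]$. Then $A\subseteq g[\{y\}\times S]$, which is impossible.]

$(*)_2$ There is $k<\omega$ such that, if $V=L$ and $\lambda=\nu^+$, some c.c.c. extension $W_1$ has continuum $\lambda$ and a $\boldsymbol\Sigma^1_k$ cover with $|S|=\nu$.

[Why? Equip $\lambda$ with its order, a pairing function, surjections $\pi_\eta:\nu\to\eta+1$, and an enumeration $(b_\eta)_{\eta<\lambda}$ of $\lambda^\omega$. Represent the universe and these relations by tuples of different lengths. Then 6.2 gives a $\Pi^1_2$ copy of this structure on the $m_\xi$.

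To a real $x$, assign the least $\eta$ with $x\in L[(m_{b_\eta(n)})_n]$, together with the position of $x$ in the canonical well-order of the reals of that model. The position is a countable ordinal. This gives a projective injection $e$ of $\mathbb R$ into the copy of $\lambda$, of complexity independent of $\lambda$. Put $S=\{m_\xi:\xi<\nu\}$ and $g(x,m_\xi)=e^{-1}(\pi_{e(x)}(\xi))$.]

$(*)_3$ If $W_2$ is obtained from $W_1$ by adding $\lambda$ Cohen reals, every projective cover in $W_2$ has $|S|=\lambda$.

[Why? Otherwise the parameter and the members of $S$ are added by fewer than $\lambda$ coordinates. Take two other Cohen reals. By homogeneity, neither is definable from the other, the parameter and a member of $S$.]

Next we use the familiar coding of quantifiers by trees. For each projective formula $\varphi(x)$ we build a Borel family of marked trees $T_\varphi(x)$ of finite height, and Borel trees $T^0_\varphi,T^1_\varphi$. In any model, $T_\varphi(x)$ will be isomorphic to $T^1_\varphi$ if $\varphi(x)$ holds, and to $T^0_\varphi$ otherwise. These two types will be distinct and will depend only on the number of reals.

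- For arithmetical $\varphi$, use one node, marked when $\varphi$ holds.
- For a negation, interchange the two types.
- For $\exists y\,\psi(x,y)$, put above a new root continuum many copies of each $T_\psi(x,y)$ and of $T^0_\psi$. In the false type only $T^0_\psi$ occurs. In the true type both $T^0_\psi$ and $T^1_\psi$ occur continuum many times.

Let $\varphi(r,x)$ say: "if $r$ codes a $\boldsymbol\Sigma^1_k$ cover $(S,g)$, then $x\in S$". Let $\mathfrak B$ be the forest with a root for each real $r$. Above this root put one copy of $T_\varphi(r,x)$ for each $x$, and continuum many copies of $T^0_\varphi$. Given the number of reals, the type of this component determines, and is determined by, the cardinal $|\{x:\varphi(r,x)\}|$.

In the situation of 0.4(a), all these cardinals equal the common continuum, by $(*)_1$. So the two forests are isomorphic.

For 0.4(b), take $W_1$ and $W_2$ from $(*)_2$ and $(*)_3$. Some component of $\mathfrak B^{W_1}$ has invariant $\nu$, while every component of $\mathfrak B^{W_2}$ has invariant $\lambda$. $\square_{0.4}$
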